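\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}

\title[Vojta's general abc conjecture for hyperk\"ahler manifolds]{A hyperk\"ahler case of Vojta's general abc conjecture and a non-K\"ahler counterexample}
\author{Claude}
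\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the inequality of Vojta's general abc conjecture for entire curves, with an exceptional set independent of the curve, on every compact complex manifold bimeromorphic to a generic hyperk\"ahler manifold of any dimension. It follows from a GCD theorem that requires no ramification and no growth condition. We also obtain a GCD inequality with empty exceptional set on a dense open set of deformations of Hilbert schemes of K3 surfaces, projective ones included. Finally, the abc inequality is shown to hold on all non-K\"ahler compact surfaces and to fail for a Zariski dense entire curve on a compact complex threefold.
\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification.} Primary 32H30, Secondary 32Q45, 14J42, 32J27.}
\maketitle

\section{Introduction}

Vojta's general abc conjecture predicts how often an entire curve must meet a divisor when multiplicities are ignored. Let $X$ be a compact connected complex manifold and let $f:\CC\to X$ be an \emph{entire curve}, that is, a nonconstant holomorphic map. For a real $2$-form $\theta$ put
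\[
T_{\theta,f}(r)=\int_1^r\frac{dt}{t}\int_{|z|<t}f^*\theta .
\]
We write $T_{L,f}$ when $\theta$ is a Chern form of a line bundle $L$, and $N^{(1)}_f(D,r)$ for the counting function of the set $f^{-1}(D)$. The sign $\le_{\exc}$ denotes an inequality valid off a set of radii of finite Lebesgue measure. The conjecture is as follows (see \cite{Vojta} and \cite[Section 1]{GW}).

\begin{conjecture}[Vojta]
Let $X$ be projective, let $D$ be a normal crossing divisor and let $\omega$ be a positive $(1,1)$-form on $X$. For every $\epsilon>0$ there is an analytic subset $Z\subsetneq X$ such that every entire curve $f$ with $f(\CC)\not\subset Z$ satisfies
\begin{equation}\label{abc}
T_{K_X+D,f}(r)\le_{\exc}N^{(1)}_f(D,r)+\epsilon T_{\omega,f}(r).
\end{equation}
\end{conjecture}

The conclusion makes sense without projectivity. When it is true, we say that \emph{abc holds for $(X,D)$}.

In dimension one this is Nevanlinna's second main theorem. Zariski dense curves in abelian and semi-abelian varieties were treated by Yamanoi \cite{Yam} and by Noguchi, Winkelmann and Yamanoi \cite{NWY}. J.~Guo and Wang \cite{GW} obtained \eqref{abc}, with an explicit $Z$, for curves in $\PP^2$ highly ramified over three lines of $D$. B.~Guo, Hou and Xie \cite{GHX1,GHX2} have just proved the conjecture for all projective surfaces.

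Our first aim is to prove abc on all bimeromorphic models of certain simply connected manifolds of arbitrarily large dimension. A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $Y$ such that $H^0(Y,\Omega^2_Y)$ is spanned by a symplectic form $\sigma$. Its Kuranishi family $\mathcal Y\to B$ has a smooth base. A statement holds for \emph{generic} $t\in B$, or for a generic hyperk\"ahler manifold $Y_t$, if it holds outside a meagre subset of measure zero.

\begin{theorem}\label{thm-abc}
Let $Y$ be a generic hyperk\"ahler manifold, or any K3 surface with $\Pic Y=0$. Let $X$ be a compact complex manifold bimeromorphic to $Y$, and let $D$ be a normal crossing divisor on $X$. Then abc holds for $(X,D)$, even with the term $N^{(1)}_f(D,r)$ omitted.
\end{theorem}

\begin{corollary}\label{cor-product}
Let $Y$ be as in Theorem \ref{thm-abc} and let $S$ be a smooth projective curve or surface. Let $X$ be obtained from $Y\times S$ by blowing up submanifolds finitely many times. Then abc holds for $(X,D)$ for every simple normal crossing divisor $D$.
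\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}
\item The manifold $Y$ has no divisors, so every divisor on $X$ in Theorem \ref{thm-abc} is exceptional. The theorem is thus a statement about greatest common divisors in the sense of Silverman \cite{Sil}.
\item Every hyperk\"ahler manifold contains entire curves, for instance by \cite{OAI}.
\item The corollary uses the main theorem of \cite{GHX2}. None of our other proofs does.
\end{enumerate}
\end{remark}

For a closed complex subspace $V\subsetneq Y$ let $T_{V,f}(r)=m_f(V,r)+N_f(V,r)$ be the sum of the proximity and counting functions (see Section \ref{sec-prelim}). The next theorem reaches projective manifolds, and it has no exceptional set.

\begin{theorem}\label{thm-open}
Let $\mathcal Y\to B$ be the Kuranishi family of a hyperk\"ahler manifold, with a smooth family of K\"ahler forms $\omega_t$. Suppose that every proper analytic subset of a generic fibre is finite. For every $\epsilon>0$ there is a dense open set $U\subset B$ such that
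\begin{equation}\label{point}
T_{p,f}(r)\le_{\exc}\epsilon T_{\omega_t,f}(r)
\end{equation}
for all $t\in U$, all points $p\in Y_t$ and all entire curves $f:\CC\to Y_t$.
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item The hypothesis holds for K3 surfaces and, by Verbitsky \cite{Ver}, for their Hilbert schemes of points. The projective fibres are dense in $U$.
\item The first main theorem gives \eqref{point} only with a constant at least $(\int\omega_t^n)^{-1/n}$, where $n=\dim Y_t$.
\item In particular, for $t\in U$ every rational or elliptic curve $C\subset Y_t$ has multiplicity at most $\epsilon\int_C\omega_t$ at each of its points.
\end{enumerate}
\end{remark}

Our second aim is to decide whether abc survives without a K\"ahler metric.

\begin{theorem}\label{thm-nonkahler}\mbox{}
\begin{itemize}
\item[\rm(i)] If $X$ is a compact complex surface with odd first Betti number, then abc holds for $(X,D)$ for every normal crossing divisor $D$.
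\item[\rm(ii)] There are a compact complex threefold $X$ with a positive $(1,1)$-form $\omega$, a Zariski dense entire curve $f:\CC\to X$ and a constant $c>0$ such that $T_{K_X,f}(r)\ge cT_{\omega,f}(r)$ for all large $r$. Hence abc fails for $(X,0)$.
\end{itemize}
\end{theorem}

Theorem \ref{thm-abc} and its corollary come from the following GCD theorem.

\begin{theorem}\label{thm-gcd}
Let $Y$ be a hyperk\"ahler manifold with $\Pic Y=0$ and K\"ahler form $\omega$, and let $V\subsetneq Y$ be a closed complex subspace. Suppose that $Y$ is generic or that $V$ is finite. For every $\epsilon>0$ there is an analytic subset $Z\subsetneq Y$ containing $V$ such that
\[
T_{V,f}(r)\le_{\exc}\epsilon T_{\omega,f}(r)
\]
for all entire curves $f$ with $f(\CC)\not\subset Z$.
\end{theorem}

The genericity condition does not depend on $V$ or $\epsilon$. The closest earlier results are the GCD estimates of \cite{Yam,NWY,LW} on semi-abelian varieties and of \cite{GW} for highly ramified curves. They all use a group structure, which supplies derivatives of $f$ of small growth. Here there is no group.

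To explain the proof, let $X$ be the blow-up of a K3 surface $Y$ at a point $p$, so that $T_{K_X,f}=T_{p,f}+O(1)$. If $Y$ is projective and $A$ is ample on $X$, then Demailly's theorem \cite{Dem11} gives a jet differential with values in a multiple of $\epsilon A-K_X$. So $f$ either satisfies the desired inequality or solves a differential equation. A dichotomy of this kind is also the starting point of \cite{GHX2}, and its second alternative is the difficult one. We remove that alternative by letting $Y$ tend to a non-algebraic surface. The jet differentials disappear in the limit, but a positive current remains, and the dichotomy remains with it. This use of projective approximations follows \cite[Section 10]{BDPP}. We then show that a hyperk\"ahler manifold with $\Pic Y=0$ carries no differential equation. Such an equation would be invariant under all jets of symplectic coordinate changes, and these act transitively on jets of immersed curves. Two earlier ideas lie behind this step: the local homogeneity of geometric structures in algebraic dimension zero \cite{Dum}, and the relation between the Atiyah class and formal Hamiltonian vector fields \cite{Kap}.

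We do not prove the conjecture for arbitrary projective manifolds of dimension at least three, nor for all K\"ahler surfaces. Section \ref{sec-remark} says where the method stops.

Section \ref{sec-prelim} collects background. Section \ref{sec-ode} rules out differential equations, and Section \ref{sec-general} proves a canonical inequality in families. Theorems \ref{thm-gcd} and \ref{thm-open} are proved in Section \ref{sec-gcd}, and the other results in Section \ref{sec-others}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Nevanlinna theory}
Let $V\subsetneq X$ be a closed complex subspace, with local equations $g_1,\dots,g_s$. Choose a function $\lambda_V\ge0$ which differs locally from $-\log\sum|g_i|$ by a bounded function. If $f(\CC)\not\subset V$, then $m_f(V,r)$ is the mean of $\lambda_V\circ f$ on $|z|=r$, and $N_f(V,r)$ counts $z$ with multiplicity $\min_i\operatorname{ord}_z(g_i\circ f)$. Up to $O(1)$, the sum $T_{V,f}$ is nonnegative and compatible with inverse images. For a divisor it is the characteristic of the associated line bundle, by the first main theorem. If $V\subset V'$ as sets, the Nullstellensatz gives an integer $N$ such that
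\begin{equation}\label{support}
T_{V,f}(r)\le NT_{V',f}(r)+O(1)\qquad\text{whenever } f(\CC)\not\subset V'.
\end{equation}

Let $J_kX$ be the bundle of $k$-jets of maps $(\CC,0)\to X$. The group $\CC^*$ acts on it by rescaling the source. Fix a continuous function $\|\cdot\|$ on $J_kX$ that is homogeneous of degree one and positive on nonconstant jets. In a relatively compact chart, $\|j_kf\|$ is comparable to $\max_{1\le s\le k}|f^{(s)}|^{1/s}$. We include a proof of the logarithmic derivative lemma, since our manifolds may have no nonconstant meromorphic functions.

\begin{lemma}\label{ldl}
Let $(X,\omega)$ be a compact K\"ahler manifold and $f$ an entire curve in $X$. Then
\[
\int_0^{2\pi}\log^+\|j_kf(re^{i\theta})\|\,\frac{d\theta}{2\pi}\le_{\exc}o(T_{\omega,f}(r)).
\]
\end{lemma}

\begin{proof}
Write $T=T_{\omega,f}$ and let $k=1$. If $f$ has finite area, it extends to $\PP^1$ and $\|f'\|$ is bounded. Otherwise $\log r=o(T(r))$. The mean of $\|f'\|_\omega^2$ on $|z|=r$ is a constant multiple of $r^{-1}(rT')'$. Concavity of the logarithm and Borel's growth lemma bound the integral by $O(\log T+\log r)$ off a set of finite measure.

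For $k>1$ consider $f_1=[f':1]$, an entire curve in the projective completion of $T_X$. It omits the divisor at infinity, which is relatively ample over $X$. By the first main theorem and the case $k=1$, its characteristic is $\le_{\exc}O(T)$. In the standard charts of the completion, the components of $f'$ are quotients of coordinates of $f_1$ (or of $1$), with denominator at least a constant multiple of $(1+\|f'\|)^{-1}$ in absolute value. Differentiating these quotients shows that $\|j_kf\|$ is bounded by a polynomial in $\|f'\|$ and $\|j_{k-1}f_1\|$. Now apply the induction hypothesis to $f_1$.
\end{proof}

\subsection{Jet bundles and Morse integrals}\label{sec-jets}
Let $X\to Q$ be a submersion of compact K\"ahler manifolds with connected fibres of dimension $n\ge2$. The base $Q$ may be a point. Let $X_k$ be the quotient by $\CC^*$ of the bundle of nonconstant $k$-jets of curves in the fibres. It is a bundle of weighted projective spaces over $X$, with a tautological $\QQ$-line bundle $\cO(1)$.

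Resolve the model weighted projective space equivariantly under the algebraic group of $k$-jets of coordinate changes, without altering its smooth locus. This produces a smooth fibre bundle
\[
\pi:P_k\to X .
\]
It is projective over $X$, hence K\"ahler, and it can be formed in families. Let $\xi$ be the pull-back of $c_1(\cO(1))$ to $P_k$. In both $X_k$ and $P_k$ we denote by $\Sigma$ the locus lying over the jets with vanishing first derivative. The two spaces agree outside $\Sigma$.

An entire curve $f$ in a fibre of $X\to Q$ has a lift $f_{[k]}:\CC\to P_k$ whose image is not contained in $\Sigma$. The jet $j_kf$ is a holomorphic section of $f_{[k]}^*\cO(-1)$. So Jensen's formula and Lemma \ref{ldl} give
\begin{equation}\label{taut}
T_{\xi,f_{[k]}}(r)\le_{\exc}o(T_{\omega,f}(r)).
\end{equation}

For a real $(1,1)$-form $\theta$ on a compact manifold $M$, let $I(\theta)$ be the integral of $\theta^{\dim M}$ over the set where $\theta$ has at most one negative eigenvalue. It depends continuously on $\theta$ and on the complex structure. By the holomorphic Morse inequalities \cite{Dem85}, a $\QQ$-line bundle is big if it has a Chern form $\theta$ with $I(\theta)>0$.

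\begin{theorem}[{Demailly \cite[Section 2]{Dem11}}]\label{demailly}
Let $\rho$ be the Chern form of $K_{X/Q}$ induced by a Hermitian metric on $T_{X/Q}$. Let $\gamma$ be a real $(1,1)$-form with $\rho+\gamma>0$, and put $\delta_k=\frac1{kn}(1+\frac12+\dots+\frac1k)$. For large $k$, the class $\xi$ has a Chern form $\xi_h$ such that $I(\xi_h+\delta_k\pi^*\gamma)>0$.
\end{theorem}

In \cite{Dem11}, $\gamma$ is the curvature of a $\QQ$-line bundle. This is needed there to produce sections, but the estimate of the integral is pointwise on $X$ and does not use it. Indeed, as the scaling parameters of Demailly's metrics degenerate, the integral tends to a positive multiple of the expectation of
\[
I\Big(\gamma+\delta_k^{-1}\sum_{s=1}^k\frac{x_s}{s}R(u_s)\Big).
\]
Here $(x_s)$ has the Dirichlet distribution with parameters $(n,\dots,n)$, the $u_s$ are independent uniform unit vectors, and $R(u)$ is a curvature term with mean $\rho/n$. The random form has mean $\gamma+\rho$, variance $O((\log k)^{-2})$ and bounded moments. Hence the expectation tends to $\int_X(\gamma+\rho)^{\dim X}>0$.

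\subsection{Deformations}

\begin{lemma}\label{spread}
Let $\mathcal M\to B$ be a proper submersion of complex manifolds and let $\mathcal A\subset\mathcal M$ be a closed analytic subset. For generic $t_0\in B$, every finite sequence of blow-ups of $M_{t_0}$ along connected submanifolds extends over a neighbourhood of $t_0$, with centres smooth over the base. Hypersurfaces are allowed as centres, and centres lying over $\mathcal A$ can be extended to centres lying over $\mathcal A$.
\end{lemma}

\begin{proof}
The relative Douady spaces of $\mathcal M/B$ and $\mathcal A/B$ have countable topology \cite{Fuj}. Submanifolds form an open subset of each. Decompose these open subsets into countably many complex manifolds $B_1$. Over each $B_1$, blow up the universal submanifold in $\mathcal M\times_BB_1$. Repeat the construction with this new family and the inverse image of $\mathcal A$.

We obtain countably many holomorphic maps $B_j\to B$, and every sequence of blow-ups of a fibre is represented by a point of some $B_j$. By Sard's theorem a generic $t_0$ is a regular value of all these maps. Through any point above $t_0$ there is then a local section, which gives the extension.
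\end{proof}

We use the basic theory of hyperk\"ahler manifolds from \cite{Bea}. There is a nondegenerate rational quadratic form $q$ on $H^2(Y,\QQ)$, and the period map $t\mapsto[\sigma_t]$ identifies $B$ with an open subset of the quadric $q=0$. A real class $a$ has type $(1,1)$ on $Y_t$ exactly when $q(a,\sigma_t)=0$. Thus $\Pic Y_t=0$ for generic $t$. Such a fibre contains no divisor. It contains no compact curve either, since the $q$-dual of the class of a curve is a nonzero rational $(1,1)$-class.

\begin{lemma}\label{approx}
Let $a$ be a K\"ahler class on $Y_{t_0}$. There are $t_j\to t_0$ and rational classes $a_j\to a$ such that $a_j$ has type $(1,1)$ on $Y_{t_j}$.
\end{lemma}

\begin{proof}
The holomorphic function $q(a,\sigma_t)$ vanishes at $t_0$. It is not identically zero, because an open subset of the quadric lies in no hyperplane. Take any rational $a_j\to a$ and apply Hurwitz's theorem to $q(a_j,\sigma_t)$ on a suitable disc through $t_0$.
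\end{proof}

\section{Differential equations on hyperk\"ahler manifolds}\label{sec-ode}

In this section $Q$ is a point.

\begin{definition}
A \emph{differential equation} on a compact complex manifold $X$ is an irreducible analytic subset $R\subsetneq X_k$, for some $k$, which maps onto $X$ and is not contained in $\Sigma$.
\end{definition}

Let $Y$ be hyperk\"ahler of dimension $2m$. Let $G$ be the linear algebraic group of $k$-jets of symplectic automorphisms of $(\CC^{2m},0)$. The $k$-jets of Darboux charts form a principal $G$-bundle over $Y$. Every finite dimensional algebraic $G$-module $W$ therefore defines a vector bundle $\mathcal W$, and the functor $W\mapsto\mathcal W$ is exact.

\begin{lemma}\label{invariants}
The natural map $W^G\to H^0(Y,\mathcal W)$ is bijective for every $W$.
\end{lemma}

\begin{proof}
We have $G=\Sp\ltimes N$, where $\Sp=\Sp(2m,\CC)$ and $N$ is unipotent. Suppose first that $W$ is simple. Then $N$ acts trivially and $\mathcal W$ is a direct summand of a tensor bundle. By Bochner's principle its holomorphic sections are parallel for a Ricci-flat K\"ahler metric. The holonomy group of this metric is Zariski dense in $\Sp$ \cite{Bea}, so the lemma holds for $W$. This also settles the case $k=1$, and we assume $k\ge2$.

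We claim that for simple $W$ the map
\begin{equation}\label{ext}
H^1(G,W)=\operatorname{Ext}^1_G(\CC,W)\longrightarrow H^1(Y,\mathcal W)
\end{equation}
is injective. Let $S^j$ be the space of homogeneous polynomials of degree $j$ on $\CC^{2m}$, which is a simple $\Sp$-module. The Lie algebra of $N$ is $S^3\oplus\dots\oplus S^{k+1}$ with the truncated Poisson bracket. For $j\ge3$ the span of $\{S^3,S^j\}$ is a nonzero submodule of $S^{j+1}$, hence all of it. So $N/[N,N]=S^3$. Since $\Sp$ is reductive,
\[
H^1(G,W)=\operatorname{Hom}_{\Sp}(S^3,W).
\]
This space is zero unless $W=S^3$. In that case it is spanned by the class of the affine action of $G$ on the space of symplectic $2$-jets modulo linear maps.

The image of this class under \eqref{ext} is the class of the affine bundle of $2$-jets of Darboux charts modulo linear changes. A section of that bundle defines a holomorphic connection on $T_Y$, namely the one whose Christoffel symbols vanish at each point in the selected charts. By Atiyah's theorem \cite{Ati}, all real Chern classes of $Y$ of positive degree would then vanish. This contradicts $\chi(\cO_Y)=m+1$, and the claim follows.

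Now use induction on the length of $W$. Choose an exact sequence $0\to W'\to W\to W''\to0$ with $W'$ simple. A section $s$ of $\mathcal W$ projects to a section of $\mathcal W''$, which comes from some $w''\in(W'')^G$. The obstruction in $H^1(G,W')$ to lifting $w''$ maps to zero in $H^1(Y,\mathcal W')$, because $s$ exists. By the claim, $w''$ lifts to some $w\in W^G$. Then $s-w$ is a section of $\mathcal W'$, so it comes from $(W')^G$. Injectivity is obvious.
\end{proof}

\begin{lemma}\label{transitive}
The group $G$ acts transitively on the $k$-jets of immersions $(\CC,0)\to(\CC^{2m},0)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be such an immersion. The covector $\sigma(\gamma',\cdot)$ annihilates $\gamma'$. Hence there is a holomorphic germ $H$ which vanishes on the curve and has this covector as its differential along the curve. Then $\gamma$ is an integral curve of the Hamiltonian vector field of $H$. As $dH(0)\ne0$, we can complete $H$ to Darboux coordinates centred at $0$ in which this field is $\partial/\partial x_1$. In these coordinates $\gamma(z)=(z,0,\dots,0)$.
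\end{proof}

\begin{theorem}\label{noode}
Let $Y$ be a hyperk\"ahler manifold with $\Pic Y=0$, and let $X\to Y$ be a modification with $X$ smooth. Then $X$ carries no differential equation.
\end{theorem}

\begin{proof}
The induced map $X_k\dashrightarrow Y_k$ is bimeromorphic, and it is an isomorphism over a dense Zariski open subset of $Y$. So we may take $X=Y$.

Let $R\subsetneq Y_k$ be irreducible and map onto $Y$. Let $E$ be the $G$-module of polynomials of weighted degree $\ell$ on $k$-jets of curves at $0\in\CC^{2m}$. The local sections of $\mathcal E$ that vanish on $R$ form a coherent subsheaf $\mathcal I$. If $\ell$ is large and divisible, then $\mathcal I$ has rank $e>0$.

The line bundle $(\bigwedge^e\mathcal I)^{**}$ is trivial, because $\Pic Y=0$. Its inclusion in $\bigwedge^e\mathcal E$ is therefore a nonzero global section. By Lemma \ref{invariants} this section comes from a $G$-invariant vector in $\bigwedge^eE$. Looking at a general point of $Y$, we see that the vector is decomposable. It thus defines a nonzero $G$-stable subspace of $E$, which equals the fibre of $\mathcal I$ at a general point in any Darboux chart.

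The common zeros of this subspace form a proper $G$-stable algebraic set of jets. By Lemma \ref{transitive} the jets of immersions form one dense orbit, so none of them is a common zero. Hence $R\subset\Sigma$ over a general point of $Y$. As $R$ is irreducible and maps onto $Y$, we get $R\subset\Sigma$.
\end{proof}

\section{A canonical inequality in families}\label{sec-general}

\subsection{A general theorem}
Let $\mathcal X\to\mathcal Q\to B$ be proper submersions of complex manifolds such that each $X_t\to Q_t$ is as in Section \ref{sec-jets}. Let $\Omega_t$ be K\"ahler classes on $X_t$ depending continuously on $t$. We call $t_0$ \emph{approximable} if there are $t_j\to t_0$ and rational $(1,1)$-classes on $X_{t_j}$ that converge to $\Omega_{t_0}$.

\begin{theorem}\label{general}
Suppose that $t_0$ is approximable and that no fibre of $X_{t_0}\to Q_{t_0}$ carries a differential equation. Let $\epsilon>0$, and consider the inequality
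\begin{equation}\label{canonical}
T_{K_{X_t/Q_t},f}(r)\le_{\exc}\epsilon T_{\Omega_t,f}(r)
\end{equation}
for entire curves $f$ in the fibres of $X_t\to Q_t$.
\begin{itemize}
\item[\rm(i)] There is an analytic subset $Z\subsetneq X_{t_0}$ such that \eqref{canonical} holds for $t=t_0$ whenever $f(\CC)\not\subset Z$.
\item[\rm(ii)] If $t_0$ is also generic, then over a neighbourhood $B'$ of $t_0$ there is a closed analytic subset $\mathcal Z\subset\mathcal X|_{B'}$ with $Z_{t_0}=Z$, such that \eqref{canonical} holds for all $t\in B'$ whenever $f(\CC)\not\subset Z_t$.
\end{itemize}
\end{theorem}

\subsection{The key proposition and the proof of Theorem \ref{general}}
We drop the index $t_0$. A real $(1,1)$-class is \emph{big} if it contains a closed current that dominates a K\"ahler form.

\begin{proposition}\label{big}
If $t_0$ is approximable and $\epsilon>0$, there are $k$ and $\delta>0$ such that the class
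\[
\alpha=\xi+\delta\,\pi^*\big(\epsilon\Omega-c_1(K_{X/Q})\big)
\]
is big on $P_k$.
\end{proposition}

\begin{proof}
Fix a rational number $\eta$ with $0<\eta<\epsilon$ and a K\"ahler form $\omega\in\Omega$. Apply Theorem \ref{demailly} with $\gamma=\eta\omega-\rho$. We get $k$ and $\xi_h$ such that
\[
\theta=\xi_h+\delta_k\pi^*(\eta\omega-\rho)\qquad\text{satisfies}\qquad I(\theta)>0 .
\]
Extend $\omega$ to a smooth family of K\"ahler forms on the nearby fibres. Extend also the metrics that define $\xi_h$ and $\rho$.

Let $\lambda_j$ be the harmonic representatives on $X_{t_j}$ of the approximating rational classes. They are closed $(1,1)$-forms, and they converge to $\omega$. Replacing $\omega$ by $\lambda_j$ in the definition of $\theta$, we obtain forms $\theta_j$ on $P_{k,t_j}$ that converge to $\theta$. Each $\theta_j$ is a Chern form of a $\QQ$-line bundle, and $I(\theta_j)>0$ for large $j$. By the Morse inequalities, the class of $\theta_j$ contains a closed positive current $\Theta_j$.

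The mass of $\Theta_j$ with respect to a smooth family of K\"ahler forms on the $P_{k,t}$ is an intersection number, so it is bounded. Trivialize the family differentiably and take a weak limit of a subsequence. The limit is a closed positive $(1,1)$-current on $P_k$ in the class of $\theta$.

For $\ell$ large and divisible, $\cO(\ell)$ maps $P_k$ generically finitely into a projective bundle over $X$. Therefore $\xi+M\pi^*\Omega$ is nef with positive top self-intersection when $M$ is large. Such a class is big \cite[Theorem 2.12]{DP}. For $0<\tau<1$ the class
\[
(1-\tau)[\theta]+\tau(\xi+M\pi^*\Omega)
=\xi+\delta\,\pi^*\Big(\big(\eta+\tfrac{\tau M}{\delta}\big)\Omega-c_1(K_{X/Q})\Big),
\qquad \delta=(1-\tau)\delta_k,
\]
is then big as well. Choose $\tau$ so small that $\eta+\tau M/\delta\le\epsilon$, and add the remaining multiple of $\pi^*\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
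Take $\alpha$ from Proposition \ref{big}, with $\epsilon/2$ in place of $\epsilon$. By Demailly's regularization theorem \cite{Dem92} and principalization of ideals (see \cite[Section 3]{DP}), there is a composition $\mu:W\to P_k$ of blow-ups along submanifolds such that
\begin{equation}\label{decomp}
\mu^*\alpha=\kappa+\sum_ic_i[F_i].
\end{equation}
Here $\kappa$ is a K\"ahler class, $c_i>0$, and the $F_i$ are finitely many smooth connected hypersurfaces. A curve contracted by $\mu$ has negative intersection with $\sum c_iF_i$. So $F=\bigcup F_i$ contains the exceptional locus of $\mu$. Put
\[
Z=\bigcup_{\mu(F_i)\not\subset\Sigma}\pi(\mu(F_i)).
\]

We first check that $Z\ne X$. Otherwise the image $R\subsetneq X_k$ of some $F_i$ maps onto $X$ and is not contained in $\Sigma$. Choose a smooth point $b\in R\setminus\Sigma$ at which $R\to X$ is a submersion, and let $y$ be its image in $Q$. Near $b$, the fibre $R_y$ is a submanifold of positive codimension in $(X_y)_k$, and it maps submersively to $X_y$. The component of $R_y$ through $b$ is then a differential equation on $X_y$, contrary to the hypothesis.

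Let $f$ be an entire curve in a fibre, with $f(\CC)\not\subset Z$. The image of $f_{[k]}$ lies neither in $\Sigma$ nor in $\pi^{-1}(Z)$, so it does not lie in $\mu(F)$. Hence $f_{[k]}$ lifts to a curve in $W$ that is not contained in $F$. The first main theorem and \eqref{decomp} give $T_{\alpha,f_{[k]}}(r)\ge-O(1)$. In other words,
\[
T_{K_{X/Q},f}(r)\le\frac\epsilon2T_{\Omega,f}(r)+\frac1\delta T_{\xi,f_{[k]}}(r)+O(1).
\]
Together with \eqref{taut}, this proves (i).

For (ii), let $t_0$ satisfy Lemma \ref{spread} for all the families $(P_{k,t})_{t\in B}$, $k\ge1$, with $\mathcal A=\Sigma$. Then $\mu$ and the $F_i$ extend over a neighbourhood $B'$, and those $F_i$ which lie over $\Sigma$ continue to do so. Let $\mathcal Z$ be the union of the images in $\mathcal X$ of the other extended hypersurfaces. Its fibre at $t_0$ is $Z$.

Define $\alpha_t$ by the same formula as $\alpha$. The $(1,1)$-class $\mu_t^*\alpha_t-\sum c_i[F_{i,t}]$ depends continuously on $t$ and is K\"ahler at $t_0$. After shrinking $B'$, it is K\"ahler for all $t\in B'$. Thus \eqref{decomp} holds on these fibres, and \eqref{canonical} follows as before.
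\end{proof}

\section{Proofs of Theorem \ref{thm-gcd} and Theorem \ref{thm-open}}\label{sec-gcd}

\subsection{Proof of Theorem \ref{thm-gcd}}
\begin{proof}
By \eqref{support} we may assume that $V$ is reduced. Choose a composition $\nu:X\to Y$ of blow-ups along submanifolds such that $\nu^{-1}(V)$ is a divisor. If $V$ is finite, we simply blow up its points. In both cases $\nu$ extends over a neighbourhood of $t_0$ in the Kuranishi space of $Y=Y_{t_0}$. For points this is clear, and for generic $Y$ it is Lemma \ref{spread}.

There is an effective exceptional $\QQ$-divisor $E$ such that $\Omega=\nu^*[\omega]-[E]$ is K\"ahler. This class extends to a continuous family of K\"ahler classes. Since $E$ deforms with $X$, Lemma \ref{approx} shows that $t_0$ is approximable. By Theorem \ref{noode}, $X$ carries no differential equation. So Theorem \ref{general}(i) applies with $\mathcal Q=B$. Let $Z_X$ be the set it gives for a number $\epsilon'>0$, and let $Z$ be the image in $Y$ of $Z_X$ and of the exceptional divisors.

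As $Y$ contains no divisor, every component of $\nu^{-1}(V)$ is exceptional. Every exceptional divisor occurs in the effective canonical divisor $K_X=\operatorname{div}(\nu^*\sigma^m)$, where $2m=\dim Y$. Hence $V\subset Z$, and $\nu^{-1}(V)\le NK_X$ for some $N$ independent of $\epsilon'$. If $f(\CC)\not\subset Z$, the lift $\tilde f$ of $f$ to $X$ satisfies
\[
T_{V,f}\le NT_{K_X,\tilde f}+O(1)\le_{\exc}N\epsilon'T_{\Omega,\tilde f}+O(1)\le N\epsilon'T_{\omega,f}+O(1).
\]
Take $\epsilon'=\epsilon/(2N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-open}}
\begin{proof}
Put $n=\dim Y_t$. Call a pair $(t,p)$, with $p\in Y_t$, \emph{good} if \eqref{point} holds for every entire curve in $Y_t$.

\smallskip
\noindent{\bf Claim.} Let $t\mapsto p(t)$ be a holomorphic section of $\mathcal Y$ over an open set $B_1\subset B$. Then $(t,p(t))$ is good for all $t$ in a dense open subset of $B_1$.
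\smallskip

Let $\mathcal X$ be the blow-up of $\mathcal Y|_{B_1}$ along the section, with exceptional divisors $E_t$. Near a generic $t_0$, put $\Omega_t=[\omega_t]-c[E_t]$ with $c>0$ small and rational. By Lemma \ref{approx} and Theorem \ref{noode}, we may apply Theorem \ref{general}(ii), and we do so with $\epsilon/2$. The image of $\mathcal Z$ in $\mathcal Y$ has a finite fibre at $t_0$, by hypothesis. By semicontinuity of fibre dimension it has finite fibres nearby. For such $t$, no lift of an entire curve in $Y_t$ is contained in $Z_t$. Since $K_{X_t}=(n-1)E_t$, inequality \eqref{canonical} gives \eqref{point}. The generic points $t_0$ are dense, which proves the claim.

Next let $\mathcal X$ be the blow-up of $\mathcal Y\times_B\mathcal Y$ along the diagonal, mapped to $\mathcal Q=\mathcal Y$ by the first projection. This map is a submersion, and its fibre over $(t,p)$ is the blow-up of $Y_t$ at $p$. Near a generic $t_0$, take
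\[
\Omega_t=\operatorname{pr}_1^*[\omega_t]+\operatorname{pr}_2^*[\omega_t]-c[E_t].
\]
Again Theorem \ref{general}(ii) applies with $\epsilon/2$. Let $\mathcal C$ be the image of $\mathcal Z$ in $\mathcal Y\times_B\mathcal Y$, and put
\[
\mathcal N=\{(t,p)\in\mathcal Y|_{B'}:\dim C_{t,p}>0\},
\]
where $C_{t,p}\subset Y_t$ is the fibre of $\mathcal C$ over $(t,p)$. This is a closed analytic set. As above, every pair over $B'$ outside $\mathcal N$ is good.

Since $C_{t_0}\ne Y_{t_0}\times Y_{t_0}$, the set $C_{t_0,p}$ is a proper analytic subset for general $p$, hence finite. So $N_{t_0}$ is a proper analytic subset of $Y_{t_0}$, hence finite as well. After shrinking $B'$, the map $\mathcal N\to B'$ is finite. Over a dense open subset of $B'$, the set $\mathcal N$ is therefore locally a finite, possibly empty, union of holomorphic sections. Applying the claim to these sections, we find a dense open subset of $B'$ over which all pairs are good. The union of these sets over the generic $t_0$ is the required $U$.
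\end{proof}

\section{Proofs of Theorem \ref{thm-abc}, Corollary \ref{cor-product} and Theorem \ref{thm-nonkahler}}\label{sec-others}

\subsection{Proof of Theorem \ref{thm-abc}}
\begin{proof}
On a K3 surface with $\Pic Y=0$ every proper analytic subset is finite. So in both cases Theorem \ref{thm-gcd} applies to all $V$.

As $X$ is smooth and $Y$ contains no rational curve, the bimeromorphic map $\nu:X\to Y$ is holomorphic. The divisor $\operatorname{div}(\nu^*\sigma^m)+D$ is effective and represents $K_X+D$. Its image $V$ is a proper analytic subset of $Y$. If $f(\CC)\not\subset\nu^{-1}(V)$, then $\nu\circ f$ is nonconstant, and \eqref{support} gives
\[
T_{K_X+D,f}(r)\le NT_{V,\nu\circ f}(r)+O(1).
\]
The pull-back of a K\"ahler form of $Y$ is at most a constant multiple of the given positive form on $X$. The theorem now follows from Theorem \ref{thm-gcd}, with exceptional set $\nu^{-1}(Z)$.
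\end{proof}

\subsection{Proof of Corollary \ref{cor-product}}
We use \cite[Theorem 1.2]{GHX2}: abc holds for $(S',D')$ whenever $S'$ is a smooth projective surface and $D'$ is a reduced simple normal crossing divisor.

\begin{proof}
Let $S'$ be projective, and let $R\subset Y\times S'$ be an irreducible analytic subset that maps onto $Y$. Its general fibres define a meromorphic map from $Y$ to a Chow variety of $S'$. All meromorphic functions on $Y$ are constant, so this map is constant and $R=Y\times R'$.

Apply this to the successive centres of blow-up, and then to the components of $D$. We find an analytic subset $V\subsetneq Y$, an iterated blow-up $S'$ of $S$ and a simple normal crossing divisor $D'$ on $S'$ such that $(X,D)$ coincides with $(Y\times S',Y\times D')$ over $Y\setminus V$. On a common modification, the difference between $K_X+D$ and the pull-back of $K_{S'}+D'$ is represented by a divisor lying over $V$.

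Let $f$ be an entire curve that lies neither over $V$ nor in $D$, and let $f_1$ and $f_2$ be its projections to $Y$ and $S'$. Then
\begin{align*}
T_{K_X+D,f}(r)&\le T_{K_{S'}+D',f_2}(r)+NT_{V,f_1}(r)+O(1),\\
N^{(1)}_{f_2}(D',r)&\le N^{(1)}_f(D,r)+T_{V,f_1}(r)+O(1).
\end{align*}
Suppose also that $f_2$ is not contained in an exceptional curve of $S'\to S$. Then the characteristics of $f_1$ and $f_2$ are at most $CT_{\omega,f}+O(1)$, with $C$ independent of $f$. Apply Theorem \ref{thm-gcd} to $f_1$ and abc for $(S',D')$ to $f_2$, and add the inverse images of their exceptional sets to $Z$. A constant projection contributes only $O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-nonkahler}}
Part (i) adapts McQuillan's observation \cite{McQ} that the current of a Zariski dense entire curve on a surface has nonnegative self-intersection.

\begin{proof}[Proof of {\rm(i)}]
Since $b_1(X)$ is odd, the intersection form is negative definite on the subspace of $H^2(X,\mathbb R)$ represented by closed $(1,1)$-forms \cite[Chapter IV, Section 2]{BHPV}. Distinct irreducible curves intersect nonnegatively. A Euclidean space contains only finitely many nonzero vectors with pairwise nonpositive products. So only finitely many irreducible curves have nonzero class. Let $Z$ be their union together with $D$, and let $f(\CC)\not\subset Z$.

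Put $T=T_{\omega,f}$. Let $A(t)$ be the area of $f$ on $|z|<t$ and $\ell(t)$ its length on $|z|=t$. Then $\ell(t)^2\le CtA'(t)$, and the Cauchy--Schwarz inequality gives
\[
\int_1^r\ell(t)\frac{dt}t\le\Big(C\,T(r)\log\frac{A(r)}{A(1)}\Big)^{1/2}.
\]
We have $A(r)=rT'(r)\le_{\exc}rT(r)^2$. Either $A$ is bounded or $\log r=o(T(r))$. In both cases the right side is $o(T(r))$ off a set of radii of finite measure. By Stokes' theorem, every limit $\Theta$ of the currents $\theta\mapsto T_{\theta,f}(r)/T(r)$ along the remaining radii is closed and positive.

For each irreducible curve $C$ we have $\Theta\cdot C\ge0$. This is the first main theorem if $C\subset Z$, and otherwise the class of $C$ is zero. Write Siu's decomposition as $\Theta=R+\sum\lambda_jC_j$. The Lelong numbers of $R$ vanish off a countable set, so its class is nef \cite[Section 6]{Dem92}. Therefore
\[
\Theta^2=R\cdot\Theta+\sum\lambda_jC_j\cdot\Theta\ge0 .
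\]
By negative definiteness the class of $\Theta$ is zero. Thus $T_{K_X+D,f}(r)=o(T(r))$ along the remaining radii, and \eqref{abc} follows.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $A$ be an elliptic curve and $a\in A$ a point of order $3$. Let $F$ be the blow-up of the Kummer surface of $A\times A$ at the image of $(a,0)$, with exceptional curve $E$. The automorphism $(x,y)\mapsto(x,y+3x)$ fixes $(a,0)$ and preserves $dx\wedge dy$. It induces an automorphism $\phi$ of $F$.

Let $C\subset F$ be the strict transform of $(A\times0)/\pm1$. It is a smooth rational curve with $E\cdot C=1$. The curves $\phi^k(C)$ come from the graphs $y=3kx$, so they are pairwise distinct.

Let $X$ be the quotient of $F\times\CC$ by the group generated by
\[
(u,w)\mapsto(u,w+1),\qquad(u,w)\mapsto(\phi(u),w+i).
\]
This is a compact complex threefold. The form $dx\wedge dy\wedge dw$ descends to it, so $K_X$ is represented by the image of $E\times\CC$.

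Fix a Hermitian metric on $F$, and choose $M>0$ such that $e^M$ is a Lipschitz constant for $\phi$ and $\phi^{-1}$. Put $z_j=j^{1/3}+2^{-j}i$ and
\[
g(z)=e^{iMz}\prod_{j\ge1}\frac{z-z_j}{z-\bar z_j}.
\]
This function is meromorphic on $\CC$. It satisfies $g(\bar z)=1/\overline{g(z)}$, and $|g(z)|\le e^{-M\operatorname{Im}z}$ on the upper half-plane. By Cauchy's estimate and this symmetry, its spherical derivative satisfies
\begin{equation}\label{decay}
g^\#(z)\le e^{M(1-|\operatorname{Im}z|)}\qquad\text{for }|\operatorname{Im}z|\ge1 .
\end{equation}
Counting the zeros of $g$ shows that $r^2=o(T_g(r))$, where $T_g$ is the Nevanlinna characteristic. By Valiron's theorem, $N_g(b,r)\sim T_g(r)$ for almost every $b\in\PP^1$. Fix such a $b$ and an isomorphism $\gamma:\PP^1\to C$ with $\gamma(b)\in E$. Let $f(z)$ be the image in $X$ of $(\gamma(g(z)),z)$.

We check that $f$ is Zariski dense. Let $R\subset F\times\CC$ be the inverse image of its Zariski closure. It contains $(\gamma(g(w+j)),w)$ for all $w\in\CC$ and all integers $j$. The zeros of $g$ have distinct imaginary parts, so $g$ has no nonzero real period. Hence, for all but countably many $w$, these points are pairwise distinct. For such $w$ we have $C\times\{w\}\subset R$. As $R$ is closed and invariant, it contains $\phi^k(C)\times\CC$ for all $k$. Therefore $R=F\times\CC$.

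It remains to compare the characteristics. On $F\times\{|\operatorname{Im}w|\le1\}$, the pull-back of $\omega$ is comparable to the product metric. Moving a point into this region by the group, and using \eqref{decay}, we get
\[
\|f'(z)\|_\omega\le C_1\big(1+e^{M|\operatorname{Im}z|}g^\#(z)\big)\le C_2\big(1+g^\#(z)\big).
\]
So $T_{\omega,f}(r)\le C_3(r^2+T_g(r))\le2C_3T_g(r)$ for large $r$. On the other hand, $f$ meets the canonical divisor wherever $g=b$, with the same multiplicity. The first main theorem gives
\[
T_{K_X,f}(r)\ge N_g(b,r)-O(1)=(1-o(1))T_g(r).
\]
This proves (ii) with $c=1/(4C_3)$.
\end{proof}

\subsection{Remark on the remaining cases}\label{sec-remark}
In dimension at least two, tangency to the level sets of a nonconstant meromorphic function is a differential equation. So is tangency to a linear foliation on a torus. The hypothesis of Theorem \ref{general} therefore fails on projective manifolds, on non-algebraic elliptic surfaces and on Kummer surfaces. Projective manifolds enter Theorem \ref{thm-open} only as neighbours of generic fibres, and the set $U$ depends on $\epsilon$. We do not know whether abc holds on every compact K\"ahler manifold. By Theorem \ref{thm-nonkahler}(ii), a proof in dimension three would have to use the K\"ahler condition.

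\end{document}
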